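\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\AAA{\mathcal{A}}
\def\OOO{\mathcal{O}}
\def\hX{\widehat{X}}

\begin{document}
\title[Elementary transformations and toric varieties]{Elementary transformations and homogeneous toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arzhantsev, maximal $S$-homogeneous toric varieties are classified by admissible collections in abelian groups. We give a short proof that uses neither Demazure roots nor the description of orbits of root subgroups. Transitivity is obtained by changing the homogeneous coordinates of a point to $1$, one at a time. The same method confirms Arzhantsev's conjecture that, for non-degenerate toric varieties, homogeneity implies $S$-homogeneity.
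\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. A \emph{toric variety} is a normal variety $X$ with a dense open torus $T$ whose action on itself extends to~$X$. A \emph{root subgroup} is a subgroup of $\Aut(X)$ that comes from a nontrivial action of the additive group $\GG_a$ and is normalized by $T$. The root subgroups generate a group $S(X)$. One calls $X$ \emph{homogeneous} if $\Aut(X)$ is transitive on $X$, and \emph{$S$-homogeneous} if $S(X)$ is. An $S$-homogeneous toric variety is \emph{maximal} if every open toric embedding of it into an $S$-homogeneous toric variety, with complement of codimension at least two, is an isomorphism.

Bazhov~\cite{Ba} showed that a complete homogeneous toric variety is a product of projective spaces, and Arzhantsev and Gaifullin~\cite{AG} found all toric varieties with a transitive action of a semisimple group. Maximal $S$-homogeneous toric varieties were classified by Arzhantsev~\cite{Ar} in the following terms.

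Let $\AAA=\{a_1,\ldots,a_r\}$ be a collection of generators of an abelian group $P$, with repetitions allowed. It is \emph{admissible} if each $a_i$ lies in the semigroup generated by the $a_j$ with $j\ne i$. All our semigroups contain $0$. Pairs $(P,\AAA)$ and $(P',\AAA')$ are \emph{equivalent} if some isomorphism $P\to P'$ takes $\AAA$ to $\AAA'$, counting multiplicities.

\begin{theorem}[{\cite[Theorem~1]{Ar}}] \label{tmain}
Assign to a toric variety $X$ its divisor class group $P=\Cl(X)$ and the collection $\AAA$ of classes of its $T$-invariant prime divisors. This gives a bijection from isomorphism classes of maximal $S$-homogeneous toric varieties to equivalence classes of pairs $(P,\AAA)$ with $\AAA$ admissible.
\end{theorem}

The proof in~\cite{Ar} rests on Demazure's classification of root subgroups~\cite{De} and on the description of the pairs of $T$-orbits joined by a root subgroup, see~\cite{AKZ,Ba,AK}. These results translate $S$-homogeneity into a property of the fan, called strong regularity. Maximal strongly regular fans are then found with the help of linear Gale duality and a verification of Demazure's conditions.

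We avoid this translation. Grade the ring $\KK[x_1,\ldots,x_r]$ by $\deg x_i=a_i$. The variety attached to $(P,\AAA)$ is a quotient of the set
$$
\{z\in\KK^r \ ; \ \text{for every $i$, some polynomial of degree $a_i$ is nonzero at $z$}\}.
$$
In this form the set is visibly stable under all graded automorphisms. The same condition supplies the transformations $x_i\mapsto x_i+s\mu$, with $\mu$ a monomial, that move a point of the set off the coordinate hyperplanes. From there admissibility takes it to $(1,\ldots,1)$. The only outside facts needed are textbook ones on fans, invariant divisors and the quotient presentation of a toric variety.

Several ingredients come from earlier work, and we prove them again in the form we need. The lattice Gale transform and the fan $\Sigma(P,\AAA)$ are taken from~\cite{Ar}, and the semigroups that define this fan go back to~\cite{Ba}. The divisor argument of Proposition~\ref{pnec} is the one used for \cite[Theorem~2]{Ar}. There it comes after the classification, while here it gives maximality. The transformations $x_i\mapsto x_i+s\mu$ are Cox's form of root subgroups~\cite[Section~4]{Cox}. Transitivity in homogeneous coordinates is studied for semisimple groups in~\cite{AG}, and Arzhantsev and Shakhmatov~\cite[Appendix]{AS} use Cox rings to reprove the basic results on Demazure roots.

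Our method also settles \cite[Conjecture~1]{Ar}, for which we know of no earlier proof. Recall that a toric variety is \emph{non-degenerate} if its invertible regular functions are constant.

\begin{theorem} \label{thom}
If $\Aut(X)$ is transitive on a non-degenerate toric variety $X$, then so is $S(X)$.
\end{theorem}

Section~\ref{s1} fixes notation and lists the standard facts. Theorem~\ref{tmain} is proved in Section~\ref{s2}. Section~\ref{s3} contains the proof of Theorem~\ref{thom} and plays no part in that of Theorem~\ref{tmain}.


\section{Toric varieties and homogeneous coordinates} \label{s1}

Up to isomorphism, the following three kinds of data are the same:
\begin{itemize}
\item a lattice $N$ with vectors $n_1,\ldots,n_r$ that span $N_{\QQ}=N\otimes_{\ZZ}\QQ$;
\item a subgroup $M\subseteq\ZZ^r$;
\item an abelian group $P$ with generators $\AAA=\{a_1,\ldots,a_r\}$.
\end{itemize}
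Indeed, the $n_i$ embed $M=\Hom(N,\ZZ)$ into $\ZZ^r$, and they are recovered as the coordinate functions $m\mapsto m_i$ on $M$. Likewise, $P=\ZZ^r/M$ is generated by the images $a_i$ of the basis vectors, and $M$ is recovered as the group of relations $\sum m_ia_i=0$. This is the \emph{lattice Gale transform}.

Let $X$ be the toric variety of a fan $\Sigma$ in $N$, and let $n_1,\ldots,n_r$ be the primitive vectors on the rays of $\Sigma$. We assume that $X$ is non-degenerate, which means that the $n_i$ span $N_{\QQ}$. We call the resulting $(P,\AAA)$ \emph{the pair of} $X$. For $\sigma\in\Sigma$, put $I(\sigma)=\{i\ ;\ n_i\in\sigma\}$. We write $\chi^m$ for the character of $T$ given by $m\in M$, and $D_i$ for the invariant prime divisor given by $n_i$. Setting $\deg x_i=a_i$ defines a grading
$$
R=\KK[x_1,\ldots,x_r]=\bigoplus_{a\in P}R_a,
$$
and hence a diagonal action of $H=\Hom(P,\KK^{\times})$ on $\KK^r$.

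We use three standard facts. For the first two see \cite[Chapter~3]{Fu} or \cite[Chapters~3 and~4]{CLS}; for the third see \cite[Theorem~2.1]{Cox} or \cite[Section~2.1.3]{ADHL}.

\begin{enumerate}
\item[(F1)]
The $T$-orbit of a cone $\sigma$ lies in $D_i$ if $i\in I(\sigma)$ and misses $D_i$ otherwise. Open toric subsets of $X$ correspond to subfans. The complement has codimension at least two exactly when the subfan contains all the rays.
\smallskip
\item[(F2)]
We have $\dv\chi^m=\sum m_iD_i$ and $\Cl(X)=P$, with $[D_i]=a_i$. For an invariant divisor $D$, the space $H^0(X,\OOO(D))$ is spanned by characters. Thus, on a smooth $X$, the sections of any line bundle are spanned by sections with invariant zero divisors.
\smallskip
\item[(F3)]
Let $\hX\subseteq\KK^r$ be the union of the sets
$\hX_{\sigma}=\{z\ ;\ z_j\ne0 \text{ for } j\notin I(\sigma)\}$, $\sigma\in\Sigma$.
The rule $\chi^m\mapsto x^m$ defines a surjective toric morphism $\pi\colon\hX\to X$, which is a good quotient by $H$. The preimage of the affine chart $X_{\sigma}$ is $\hX_{\sigma}$. If $X$ is smooth, the fibers of $\pi$ are $H$-orbits.
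\end{enumerate}

Let $\mu$ be a monomial of degree $a_i$ that does not involve $x_i$. It defines a $\GG_a$-action on $\KK^r$ by the \emph{elementary transformations}
$$
E_{i,\mu}(s)\colon\ z\longmapsto(z_1,\ldots,z_i+s\mu(z),\ldots,z_r),\qquad s\in\KK.
$$
They preserve every $R_a$, so they commute with $H$.

\begin{lemma} \label{ldesc}
If the action $E_{i,\mu}$ preserves $\hX$, then it descends to an action on $X$ by elements of $S(X)$.
\end{lemma}

\begin{proof}
The map $\mathrm{id}\times\pi\colon\GG_a\times\hX\to\GG_a\times X$ is a good, hence categorical, quotient by $H$, so the action descends. Conjugation by an element of $(\KK^{\times})^r$ only rescales $s$, so the action on $X$ is normalized by $T$.
\end{proof}


\section{Proof of Theorem~\ref{tmain}} \label{s2}

\begin{definition}
A set $I\subseteq\{1,\ldots,r\}$ is \emph{removable} if all the $a_i$ lie in the semigroup generated by the $a_j$ with $j\notin I$.
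\end{definition}

Subsets of removable sets are removable, and $\AAA$ is admissible exactly when all one-element sets are removable. Put $\sigma_I=\cone(n_i,\ i\in I)$.

\begin{lemma} \label{lfan}
Let $\AAA$ be admissible. Then the cones $\sigma_I$ with $I$ removable form a fan $\Sigma(P,\AAA)$. It has $r$ rays, with primitive vectors $n_1,\ldots,n_r$, and $I(\sigma_I)=I$.
\end{lemma}

\begin{proof}
Let $I$ be removable and $K\subseteq I$. Expressing $\sum_{i\in K}a_i$ through the $a_j$ with $j\notin I$, we get a relation $m(I,K)\in M$ whose coordinates are $1$ on $K$, zero on $I\setminus K$, and non-positive outside $I$. The elements $m(I,\{i\})$ are dual to the $n_i$, $i\in I$. So these $n_i$ are primitive and linearly independent, and the faces of $\sigma_I$ are the $\sigma_K$ with $K\subseteq I$.

If $J$ is also removable, then $m(I,I\setminus J)-m(J,J\setminus I)$ has positive coordinates on $I\setminus J$, zero coordinates on $I\cap J$, and negative coordinates on $J\setminus I$. Hence $\sigma_I\cap\sigma_J$ is the common face $\sigma_{I\cap J}$. Taking $J=\{j\}$ shows that $n_j\notin\sigma_I$ for $j\notin I$. In particular, the rays $\sigma_{\{j\}}$ are distinct.
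\end{proof}

Let $X(P,\AAA)$ be the toric variety of this fan. It is non-degenerate, its dimension is $r-\rk P$, and its pair is $(P,\AAA)$.

\begin{proposition} \label{psuf}
If $\AAA$ is admissible, then $X=X(P,\AAA)$ is $S$-homogeneous.
\end{proposition}

\begin{proof}
A point $z\in\KK^r$ lies in $\hX$ if and only if the set $\{j\ ;\ z_j=0\}$ is removable. This says that for every $i$ some monomial of degree $a_i$ is nonzero at $z$. Since monomials span $R_{a_i}$, we get
$$
\hX=\{z\in\KK^r\ ;\ \text{for every $i$ there is $f\in R_{a_i}$ with $f(z)\ne0$}\}.
$$
So all elementary transformations preserve $\hX$. By Lemma~\ref{ldesc}, it is enough to take any $z\in\hX$ to $(1,\ldots,1)$ by such transformations. Note that if $\mu(z)\ne0$, then a suitable $E_{i,\mu}(s)$ replaces $z_i$ by $1$ and keeps the other coordinates.

If $z_i=0$, take a monomial $\mu$ of degree $a_i$ with $\mu(z)\ne0$. It cannot involve $x_i$, so we may replace $z_i$ by $1$. In this way we make all coordinates nonzero. Now no monomial vanishes at $z$, and admissibility gives for each $i$ a monomial of degree $a_i$ that does not involve $x_i$. So we may replace $z_1,\ldots,z_r$ by $1$ in turn.
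\end{proof}

\begin{proposition} \label{pnec}
Let $X$ be a non-degenerate homogeneous toric variety with fan $\Sigma$ and pair $(P,\AAA)$. Then $\AAA$ is admissible and $\Sigma\subseteq\Sigma(P,\AAA)$.
\end{proposition}

\begin{proof}
Being homogeneous, $X$ is smooth. Call a point $p\in X$ \emph{free} if every line bundle with a nonzero section has a section that does not vanish at $p$. By (F2), the points of $T$ are free. Automorphisms preserve freeness, so all points are free.

Let $p$ lie in the orbit of a cone $\sigma\in\Sigma$. For each $i$, some section of $\OOO(D_i)$ does not vanish at $p$, and by (F2) we may choose it with invariant zero divisor. This divisor misses $p$, so it equals $\sum_{j\notin I(\sigma)}c_jD_j$ with $c_j\in\ZZ_{\ge0}$. Its class is $a_i$. Thus $I(\sigma)$ is removable for every $\sigma\in\Sigma$. For the rays, this says that $\AAA$ is admissible.
\end{proof}

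\begin{proof}[Proof of Theorem~\ref{tmain}]
An invertible function is constant on $\GG_a$-orbits, so an $S$-homogeneous toric variety $X$ is non-degenerate. By Proposition~\ref{pnec} and (F1), its pair $(P,\AAA)$ is admissible and $X$ is an open toric subset of $X(P,\AAA)$ with complement of codimension at least two. If $X$ is maximal, Proposition~\ref{psuf} gives $X=X(P,\AAA)$.

Conversely, let $\AAA$ be admissible, and suppose that $X(P,\AAA)$ is an open toric subset of an $S$-homogeneous variety $X'$, with complement of codimension at least two. Then $X'$ has the same rays, and so the same pair. Proposition~\ref{pnec} gives $X'=X(P,\AAA)$. Hence the $S$-homogeneous variety $X(P,\AAA)$ is maximal.

Thus $X\mapsto(P,\AAA)$ and $(P,\AAA)\mapsto X(P,\AAA)$ are mutually inverse. They take isomorphic toric varieties to equivalent pairs and back, because in either case the subgroup $M\subseteq\ZZ^r$ changes only by a permutation of the coordinates.
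\end{proof}

\begin{example}
Take $P=\ZZ/3\ZZ$ and $\AAA=\{\overline1,\overline2\}$. Then $\hX=\KK^2\setminus\{0\}$, and $X(P,\AAA)$ is the smooth locus of the surface $uv=w^3$. The transformations $z_1\mapsto z_1+sz_2^2$ and $z_2\mapsto z_2+sz_1^2$ take any point of $\hX$ to $(1,1)$ in at most two steps.
\end{example}

\begin{remark}
As in~\cite{Ar}, the isomorphisms in Theorem~\ref{tmain} are toric. Berchtold~\cite{Be} proved that toric varieties isomorphic as abstract varieties are isomorphic as toric varieties, so the theorem holds in both senses.
\end{remark}


\section{Homogeneous toric varieties} \label{s3}

For a non-maximal variety $X$, only some elementary transformations preserve $\hX$. We show that homogeneity provides enough of them. Let $G$ be the group of automorphisms of $\KK^r$ that preserve $\hX$ and permute the spaces $R_a$. We start with a known lifting property, cf.~\cite[Section~4]{Cox} and~\cite{Be}, and include a proof for completeness.

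\begin{lemma} \label{llift}
Let $X$ be a smooth non-degenerate toric variety. For every $g\in\Aut(X)$ there is $\varphi\in G$ with $\pi\varphi=g\pi$.
\end{lemma}

\begin{proof}
For a nonzero $f\in R_a$, put $D(f)=\dv(f/x^u)+\sum u_iD_i$, where $x^u$ is any Laurent monomial of degree $a$. By (F2), this does not depend on $u$, and the $D(f)$ are exactly the effective divisors of class $a$. By non-degeneracy, $D(f)$ determines $f$ up to a scalar. As $X$ is smooth, for each $\sigma\in\Sigma$ we may choose $u$ to vanish on $I(\sigma)$, and then $f/x^u$ is an equation of $D(f)$ on $X_{\sigma}$. So for $z\in\hX$ we have $f(z)=0$ if and only if $\pi(z)$ lies on $D(f)$.

Choose $f_i$ with $D(f_i)=g^*D_i$. For $m\in M$, the rational functions $g^*\chi^m$ and $\prod f_i^{m_i}$ on $X$ have the same divisor, so their ratios define a homomorphism $M\to\KK^{\times}$. It extends to $\ZZ^r$, because $\KK^{\times}$ is divisible. After rescaling the $f_i$, we may therefore assume that $g^*\chi^m=\prod f_i^{m_i}$.

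Put $\varphi=(f_1,\ldots,f_r)$. For $z\in\hX$ we have $f_i(z)=0$ exactly when $g\pi(z)\in D_i$, so $\varphi(z)\in\hX$ by (F1). The choice of the $f_i$ gives
$$
\pi\varphi=g\pi,\qquad \varphi^*R_a\subseteq R_{g^*a},\qquad D(\varphi^*f)=g^*D(f).
$$
Construct $\psi$ from $g^{-1}$ in the same way. By the last formula, $\varphi\psi$ and $\psi\varphi$ multiply each $x_i$ by a nonzero scalar. Hence $\varphi$ is invertible and lies in $G$.
\end{proof}

The next proof uses the familiar form of homogeneous vector fields on a toric variety, which goes back to~\cite{De}.

\begin{proof}[Proof of Theorem~\ref{thom}]
The variety $X$ is smooth and $H\subseteq G$. So $G$ is transitive on $\hX$, by Lemma~\ref{llift} and (F3). Let $B\subseteq R$ be the ideal of $\KK^r\setminus\hX$; it is a monomial ideal. Let $L$ be the space of derivations of $R$ that preserve $B$ and every $R_a$. It contains the vector fields $x_j\,\partial/\partial x_j$, which span the tangent space at $(1,\ldots,1)$, and it is stable under conjugation by $G$. Hence $L$ spans the tangent space at every point of $\hX$. Since $B$ and the $R_a$ are spanned by monomials, $L$ is spanned by derivations that are homogeneous for the $\ZZ^r$-grading of $R$.

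Let $z\in\hX$ and $z_i=0$. Choose a derivation $\delta\in L$, homogeneous of some degree $e\in\ZZ^r$, with $\delta(x_i)(z)\ne0$. We have $\delta(x_j)=c_jx^ex_j$ for some $c_j\in\KK$. Thus $\mu=x^ex_i$ is a monomial in $R_{a_i}$ with $\mu(z)\ne0$. It cannot involve $x_i$, so $e_i=-1$. For $j\ne i$ the expression $x^ex_j$ is then not a polynomial, and $c_j=0$. We conclude that $\delta=c_i\mu\,\partial/\partial x_i$. This derivation is locally nilpotent and preserves $B$. Exponentiating, we see that the action $E_{i,\mu}$ preserves $\hX$.

Now we argue as in Proposition~\ref{psuf}. The actions just found let us replace the zero coordinates of any point of $\hX$ by $1$. Next, for each $i$, apply the previous paragraph to the point $(1,\ldots,0,\ldots,1)\in\hX$ with zero in the $i$th place. This gives an action $E_{i,\mu_i}$ that preserves $\hX$. These $r$ actions take any point with nonzero coordinates to $(1,\ldots,1)$. By Lemma~\ref{ldesc}, the group $S(X)$ is transitive on $X$.
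\end{proof}


\begin{thebibliography}{99}

\bibitem{Ar}
I.~Arzhantsev. Gale duality and homogeneous toric varieties. Comm. Algebra 46 (2018), 3539--3552; arXiv:1701.01985.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface. \emph{Cox Rings}. Cambridge Stud. Adv. Math. 144, Cambridge University Press, 2015.

\bibitem{AG}
I.~Arzhantsev and S.~Gaifullin. Homogeneous toric varieties. J. Lie Theory 20 (2010), 283--293.

\bibitem{AK}
I.~Arzhantsev and P.~Kotenkova. Equivariant embeddings of commutative linear algebraic groups of corank one. Doc. Math. 20 (2015), 1039--1053.

\bibitem{AKZ}
I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg. Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity. Sb. Math. 203 (2012), 923--949.

\bibitem{AS}
I.~Arzhantsev and K.~Shakhmatov. Automorphisms of toric varieties and Gale duality. arXiv:2609.09051 (2026).

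\bibitem{Ba}
I.~Bazhov. On orbits of the automorphism group on a complete toric variety. Beitr. Algebra Geom. 54 (2013), 471--481.

\bibitem{Be}
F.~Berchtold. Lifting of morphisms to quotient presentations. Manuscripta Math. 110 (2003), 33--44.

\bibitem{Cox}
D.~Cox. The homogeneous coordinate ring of a toric variety. J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{CLS}
D.~Cox, J.~Little, and H.~Schenck. \emph{Toric Varieties}. Grad. Stud. Math. 124, AMS, 2011.

\bibitem{De}
M.~Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 507--588.

\bibitem{Fu}
W.~Fulton. \emph{Introduction to Toric Varieties}. Ann. of Math. Stud. 131, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
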